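\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Equisingular connections and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the Riemann--Hilbert correspondence
of Connes and Marcolli. Flat equisingular connections are classified
by the graded representations of a free pro-unipotent group $U$, and
flat equisingular vector bundles form the Tannakian category of
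representations of $U^*=U\rtimes\bG_m$. The proof consists of one
induction, whose step is the division of a power series by $z$, and one
application of the binomial theorem. It covers convergent Laurent
series over $\C$ and formal Laurent series over any field of
characteristic zero. Equisingularity is understood as a condition on
solutions, which is how the original proof uses it. An example of rank
three shows that the correspondence fails under the weaker, literal
wording of the original definition.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we derive the Riemann--Hilbert correspondence of
perturbative renormalization from two elementary facts: the
decomposition of a power series as $f(0)+z\,q(z)$, and the binomial
expansion of $(1+t)^n$.

\smallskip

The correspondence is due to Connes and Marcolli \cite{CM}, with longer
accounts in \cite{CM2} and \cite{CMbook}. For a positively graded
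pro-unipotent group $G$, it identifies the classes of flat
{\em equisingular} $G$-connections with the elements $\beta$ of the Lie
algebra of $G$, hence with the graded homomorphisms from a universal
group $U$ to $G$. For vector bundles it becomes an equivalence with the
category of representations of $U^*=U\rtimes \bG_m$. These are
Theorems 4.3, 5.1 and 6.2 of \cite{CM}. We prove all three, together
with the independence of the trivialization (Theorem 4.4 there) and the
formula for the universal singular frame.

\smallskip

The argument of \cite{CM} shows that the monodromy is trivial,
integrates the connection by a time ordered exponential, and takes the
Birkhoff decomposition of the solution. It then appeals to the
description of counterterms by the scattering formula of
Connes--Kreimer \cite{CK}.

\smallskip

This last step was made algebraic by Manchon \cite{Man},
Ebrahimi-Fard--Manchon \cite{EM}, and
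Ebrahimi-Fard--Gracia-Bond\'{\i}a--Patras \cite{EGP}, by means of the
logarithmic derivative $\g\mapsto\g^{-1}Y\g$ along the grading $Y$.
The resulting route, the shortest we know of, rests on three theorems:
the Birkhoff decomposition of characters, the bijectivity of the
logarithmic derivative, and the characterization of local counterterms.
Agarwala \cite{Ag} pointed out that the logarithmic derivative
determines the connection. She also stated that equisingularity amounts
to its having at most a simple pole, deducing this from \cite{EM} and
from the classification itself.

\smallskip

We proceed in the opposite order. The simple pole criterion is read
off, in both directions, from a binomial identity which is a finite sum
in each degree. A connection with such a pole is then brought to a
unique normal form by dividing by $z$ in one degree after another, and
the remainders are the components of $-\beta$. Over the field of Laurent
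series the same division leaves no remainder, and this integrates the
connection. Thus a single induction does all the work. We need neither
the Birkhoff decomposition nor any result on counterterms, and the proof
involves no monodromy, integrals or analytic limits.

\smallskip

The induction is of the classical Poincar\'e--Dulac type. Menous
\cite{Men} formulated it for an arbitrary graded derivation, and the
existence part of Proposition \ref{division} is his normalization
argument for the derivation $zY$. We arrange it as an ordered product
of exponentials, as Ebrahimi-Fard and Patras \cite{EP} do for the
Bogoliubov recursion. Detecting the simple pole by a first order
variation of the section goes back to \cite{CK}.

\smallskip

One point of the statement needs care. Equisingularity compares the
restrictions to two sections that agree at $z=0$. The proof in
\cite{CM} uses the property that the restrictions of {\em one solution}
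differ by a regular factor. This expresses the independence of the
counterterms from the unit of mass. It is the definition given later in
\cite{Mar}, and it is ours. Read literally, Definition 4.1 of \cite{CM}
only asks that the restrictions of the {\em connection} be gauge
equivalent. We show in Section \ref{constant} that the correspondence
is false under that reading. By Theorem \ref{main}, the condition on
solutions is necessary as well as sufficient for the conclusion, so it
cannot be weakened.

\section{Normal form of the logarithmic derivative}

Let $k$ be a field of characteristic zero. We take $O=k[[z]]$ or, when
$k=\C$, we may instead take the ring $O=\C\{z\}$ of convergent series.
In both cases $K=O[z^{-1}]$.

\smallskip

Let $G$ be a positively graded pro-unipotent group. Its coordinate ring
is a commutative graded Hopf algebra $\Hc=\bigoplus_{n\geq0}\Hc_n$ with
$\Hc_0=k$. The $\Hc_n$ need not be finite dimensional. For a
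commutative $k$-algebra $R$ we compute in the convolution algebra
$$
A(R)=\Hom_k(\Hc,R)=\prod_{n\geq0}A_n(R),\qquad A_n(R)=\Hom_k(\Hc_n,R).
$$
It contains the group $G(R)$ of algebra homomorphisms. It also contains
the Lie algebra $\fg(R)=\prod_{n\geq1}\fg_n(R)$ of linear maps that
vanish on $1$ and on the square of the augmentation ideal. The
exponential series is finite in each degree and sends $\fg(R)$ to
$G(R)$. We call the elements of $A(O)$ {\em regular}.

\smallskip

The grading $Y$ is the $R$-linear derivation of $A(R)$ that multiplies
$A_n(R)$ by $n$. For $u\in R^\times$, the automorphism $u^Y$ multiplies
$A_n(R)$ by $u^n$. The group $G(R)$ acts on $\fg(R)$ on the right by
the gauge transformations
\begin{equation}\label{action}
b^h=h^{-1}Yh+h^{-1}b\,h .
\end{equation}
In $\fg(K)$, the condition that $zb$ be regular is preserved by $G(O)$.

\begin{Pro}\label{division}
Let $(R,C)$ be either $(O,k)$ or $(K,0)$, so that $R=C\oplus zR$.
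If $zb\in\fg(R)$, there is exactly one $h\in G(R)$ such that $z\,b^h$
takes its values in $C$.
\end{Pro}

\begin{proof}
Let $h=1+x+\cdots$, where $x$ has degree $n\geq1$ and the dots stand
for terms of degree greater than $n$. Since $b$ has no component of
degree zero, \eqref{action} gives
\begin{equation}\label{step}
z\,b^h=zb+nz\,x+\cdots .
\end{equation}

Suppose that $zb$ is $C$-valued in degrees less than $n$. Dividing by
$z$, write its component of degree $n$ as $c-nz\,x_n$, with $c$ a
$C$-valued map and $x_n\in\fg_n(R)$. By \eqref{step}, after acting by
$e^{x_n}$ the element $zb$ is $C$-valued in degrees up to $n$. Do this
successively for $n=1,2,\ldots$. The product
$h=e^{x_1}e^{x_2}\cdots$ stabilizes in each degree, so it belongs to
$G(R)$ and has the required property.

Suppose that $h_1\neq h_2$ both have this property, and write
$h_1^{-1}h_2=1+x+\cdots$ with $x\neq0$ of degree $n$. Then \eqref{step},
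applied to $b^{h_1}$, shows that $nz\,x$ takes its values in
$C\cap zR=0$. This is a contradiction.
\end{proof}

\section{Local form of equisingular connections}

We recall the geometric setting of \cite{CM}. Let $B$ be a principal
$\bG_m$-bundle over the infinitesimal disk with coordinate $z$. Let
$y_0$ be a point of the fiber over $0$, and $B^*$ the complement of
that fiber. A section through $y_0$ provides coordinates $(z,u)$ on
$B$, with $y_0=(0,1)$. The sections of $B$ are then given by
$u=\alpha(z)$ with $\alpha\in O^\times$.

\smallskip

The group $\bG_m$ acts on $B\times G$ by $w(z,u,g)=(z,wu,w^Yg)$. An
invariant connection on $B^*\times G$ is a form
$$
\omega=u^Y(a)\,dz+u^Y(b)\,\frac{du}{u},\qquad a,b\in\fg(K).
$$
We call $b$ its {\em vertical part}. The flatness condition
$d\omega+\omega\wedge\omega=0$ reads
\begin{equation}\label{flat}
Ya=\frac{db}{dz}+[a,b].
\end{equation}

\smallskip

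Put $Df=f^{-1}df$. The connections {\em equivalent} to $\omega$ are the
$D\eta+\eta^{-1}\omega\,\eta$ with $\eta$ regular and invariant, that
is, $\eta=u^Yh$ with $h\in G(O)$. Such a transformation replaces the
vertical part $b$ by $b^h$.

\begin{Pro}\label{solve}
Each $b\in\fg(K)$ is the vertical part of exactly one flat invariant
connection. This connection is $D(u^Y\g)$, where $\g$ is the unique
element of $G(K)$ with $\g^{-1}Y\g=b$.
\end{Pro}

\begin{proof}
The equation $\g^{-1}Y\g=b$ says that $b^h=0$ for $h=\g^{-1}$. It has a
unique solution by Proposition \ref{division} for $(K,0)$. The
connection $D(u^Y\g)$ is flat and invariant, with vertical part $b$.
The difference $\delta$ of two solutions $a$ of \eqref{flat} satisfies
$Y\delta=[\delta,b]$. It therefore has no nonzero component of lowest
degree, so $\delta=0$.
\end{proof}

Thus $\Gamma=u^Y\g$ solves $D\Gamma=\omega$. Any other solution
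$\Gamma_1$ satisfies $d(\Gamma_1\Gamma^{-1})=0$, so it is $c\,\Gamma$
with $c\in G(k)$. The following condition is therefore independent of
the solution.

\begin{Def}\label{equising}
A flat invariant connection $\omega=D\Gamma$ is {\em equisingular} if
$$
(\sigma_1^*\Gamma)^{-1}\,\sigma_2^*\Gamma\in G(O)
$$
for all sections $\sigma_1,\sigma_2$ of $B$ with
$\sigma_1(0)=\sigma_2(0)$.
\end{Def}

For the sections $u=\alpha_1$ and $u=\alpha_2$, this quotient equals
$\alpha_1^Y\big(\g^{-1}\,(\alpha_2/\alpha_1)^Y\g\big)$. Since
$\alpha_1^Y$ is an automorphism of $G(O)$, equisingularity means that
\begin{equation}\label{tau}
\tau_t=\g^{-1}\,(1+t)^Y\g\quad\text{is regular for all } t\in zO .
\end{equation}
In particular, it is enough to consider sections through $y_0$.

\begin{Pro}\label{pole}
A flat invariant connection with vertical part $b$ is equisingular if
and only if $zb$ is regular.
\end{Pro}

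\begin{proof}
Consider the $K$-linear operator $Lf=\g^{-1}Y(\g f)=Yf+bf$ on $A(K)$.
Since $L$ is conjugate to $Y$, the binomial theorem gives
\begin{equation}\label{binomial}
\tau_t=\sum_{j\geq0}t^j\,\g^{-1}\binom{Y}{j}\g
=\sum_{j\geq0}\frac{t^j}{j!}\,L(L-1)\cdots(L-j+1)\,1 .
\end{equation}
Only the terms with $j\leq n$ contribute in degree $n$, because
$\binom{Y}{j}$ vanishes in degrees less than $j$.

If $zb$ is regular and $t\in zO$, then each operator $t(L-i)$ preserves
$A(O)$. Hence $\tau_t$ is regular.

Conversely, take $t=sz$ with $s\in k$. In each degree \eqref{binomial}
is a polynomial in $s$, and the coefficient of $s$ is $z\,L1=zb$. If
this polynomial vanishes modulo $A(O)$ for every $s$ in the infinite
field $k$, then so do its coefficients.
\end{proof}

\section{The classification theorem}

For $\beta\in\fg(k)$, let $\omega_\beta=D(u^Y\g_\beta)$ be the flat
invariant connection with vertical part $-\beta/z$.

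\begin{The}\label{main}
A flat invariant connection is equisingular if and only if it is
equivalent to $\omega_\beta$ for some $\beta\in\fg(k)$. Both $\beta$ and
the equivalence are then unique.
\end{The}

\begin{proof}
By Proposition \ref{pole}, equisingularity means that $zb$ is regular.
This holds for $\omega_\beta$ and is preserved by equivalence. When it
holds, Proposition \ref{division} for $(O,k)$ gives exactly one
$h\in G(O)$ such that $b^h$ has the form $-\beta/z$ with
$\beta\in\fg(k)$. By Proposition \ref{solve}, the transformed connection
is $\omega_\beta$.
\end{proof}

In terms of solutions, the theorem gives a unique factorization
$\g=\g_\beta\,\g_{\rm reg}$ with $\g_{\rm reg}\in G(O)$, namely
$\g_{\rm reg}=h^{-1}$. The renormalization group appears when one
changes the trivialization of $B$.

\begin{The}\label{section}
Replace the trivializing section $\sigma$ by $\alpha\,\sigma$, where
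$\alpha=1+sz+\cdots\in O$. Then $\beta$ is unchanged, and
$\g_{\rm reg}(0)$ is replaced by $e^{-s\beta}\,\g_{\rm reg}(0)$.
\end{The}

\begin{proof}
The element $\g=\sigma^*\Gamma$ is replaced by
$$
\alpha^Y\g=\g_\beta\;\tau\;\alpha^Y(\g_{\rm reg}),\qquad
\tau=\g_\beta^{-1}\,\alpha^Y\g_\beta\in G(O),
$$
so $\beta$ is unchanged. Apply \eqref{binomial} with $b=-\beta/z$ and
$t=\alpha-1$. Modulo $z$, each operator $t(L-i)$ on $A(O)$ is left
multiplication by $-s\beta$. Hence $\tau(0)=e^{-s\beta}$.
\end{proof}

\section{The universal group and its singular frame}

Let $\cU$ be the free associative $k$-algebra on generators $e_{-n}$ of
degree $n\geq1$, with the coproduct for which they are primitive. It is
the enveloping algebra of the free graded Lie algebra on the $e_{-n}$.
By definition, the coordinate ring of $U$ is the graded dual $\Hc_u$ of
$\cU$. We set $U^*=U\rtimes\bG_m$, where $\bG_m$ acts by $u^Y$.

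\begin{The}\label{universal}
The equivalence classes of flat equisingular $G$-connections correspond
canonically and bijectively to the graded homomorphisms $U\to G$. The
class of $\omega_\beta$ corresponds to the homomorphism whose
differential sends each $e_{-n}$ to the component $\beta_n$ of degree
$n$ of $\beta$.
\end{The}

\begin{proof}
A graded homomorphism $U\to G$ is a graded Hopf algebra map
$\Hc\to\Hc_u$. The graded pieces of $\cU$ are finite dimensional, so
transposition identifies graded coalgebra maps $\Hc\to\Hc_u$ with graded
algebra maps $\cU\to A(k)$. These are given by arbitrary images
$\beta_n\in A_n(k)$ of the generators. Compatibility with the product
of $\Hc$ is an equality between two algebra maps
$\cU\to\Hom_k(\Hc\otimes\Hc,k)$. It can be tested on the primitive
generators, where it says that $\beta_n\in\fg_n(k)$. Thus graded
homomorphisms correspond to elements $\beta=\sum\beta_n$ of $\fg(k)$,
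and Theorems \ref{main} and \ref{section} apply.
\end{proof}

In degree $n$, the equation $Y\g_\beta=-\g_\beta\,\beta/z$ reads
$n(\g_\beta)_n=-z^{-1}\sum_{j=1}^{n}(\g_\beta)_{n-j}\,\beta_j$.
Iterating it gives
\begin{equation}\label{frame}
u^Y\g_\beta=\sum_{r\geq0}\ \sum_{n_1,\ldots,n_r\geq1}
\frac{\beta_{n_1}\cdots\beta_{n_r}}
{n_1(n_1+n_2)\cdots(n_1+\cdots+n_r)}\;
\frac{u^{n_1+\cdots+n_r}}{(-z)^r}.
\end{equation}
This is the solution of $u\,\partial_u\Gamma=-\Gamma\,u^Y(\beta)/z$
that equals $1$ at $u=0$. Over $\C$ it is therefore the time ordered
exponential
${\rm T}\exp\big(-\frac1z\int_0^u v^Y(\beta)\frac{dv}{v}\big)$, and
$\omega_\beta$ is the normal form of \cite[Theorem 4.3]{CM}.

\smallskip

For $G=U$ and $\beta=\sum e_{-n}$, formula \eqref{frame} is the
universal singular frame. (In \cite[Proposition 5.2]{CM} it is written
with $z$ in place of $-z$.)

\section{Equisingular bundles as representations of $U^*$}

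Let $E$ be a finite dimensional $\Z$-graded vector space, filtered by
$W^{-n}E=\bigoplus_{m\geq n}E_m$. The automorphisms that preserve $W$
and act trivially on the associated graded space form the positively
graded unipotent group
$$
G_E=1+\fg_E,\qquad \fg_E=\bigoplus_{n>0}\End(E)_n .
$$

A {\em $W$-connection} on $B^*\times E$ preserves $W$ and is trivial on
the associated graded bundle. In other words, it is $\nabla=d+\omega$
with $\omega$ a $G_E$-connection. Likewise, {\em $W$-equivalence} is
equivalence of $G_E$-connections.\footnote{For flat invariant
connections it makes no difference whether the regular gauge
transformation $\eta$ is required to be invariant. If $\eta$ carries
$D(u^Y\g_1)$ to $D(u^Y\g_2)$, then
$u^{-Y}\eta=\g_1^{-1}u^{-Y}(c)\,\g_2$ for a constant $c$. This is a
polynomial in $u^{-1}$ whose values are regular, so its constant term
$\g_1^{-1}\g_2$ is regular.}

\smallskip

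The category $\Ec$ of \cite{CM} has as objects the pairs
$\Theta=(E,[\nabla])$, where $[\nabla]$ is the $W$-equivalence class of
a flat equisingular $W$-connection. A morphism $\Theta\to\Theta'$ is a
linear map $T:E\to E'$ of degree zero for which the connections
\begin{equation}\label{morphism}
\nabla_1=\begin{pmatrix}\nabla'&T\nabla-\nabla'T\\0&\nabla\end{pmatrix},
\qquad
\nabla_2=\begin{pmatrix}\nabla'&0\\0&\nabla\end{pmatrix}
\end{equation}
on $E'\oplus E$ are $W$-equivalent. The tensor product is that of
connections.

\smallskip

We use one standard fact. The finite dimensional representations of an
affine group scheme over $k$ form a neutral Tannakian category, whose
forgetful functor is a fiber functor with that group as its group of
tensor automorphisms \cite[\S2, Proposition 2.8]{DM}.

\begin{The}\label{tannaka}
There is a tensor equivalence, preserving the underlying vector spaces,
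between $\Ec$ and the category of finite dimensional representations of
$U^*$. Consequently $\Ec$ is Tannakian, $\Theta\mapsto E$ is a fiber
functor, and its group of tensor automorphisms is $U^*$.
\end{The}

\begin{proof}
By Theorem \ref{main} for $G_E$, the objects of $\Ec$ correspond
bijectively to the pairs $(E,\beta)$ with $\beta\in\fg_E$. Suppose that
$h$ and $h'$ bring $\nabla$ and $\nabla'$ to normal form. Then
$h'\oplus h$ and $h\otimes h'$ do the same for the direct sum and the
tensor product. These connections are thus equisingular, with
invariants $\beta'\oplus\beta$ and $\beta\otimes1+1\otimes\beta'$.

In \eqref{morphism} we have $\nabla_1=S\,\nabla_2\,S^{-1}$ with
$S=\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$. Since
$S$ is constant and of degree zero, conjugation by $S$ is a graded
automorphism of $G_{E'\oplus E}$. It respects equivalences and normal
forms, so the invariant of $\nabla_1$ is
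$$
S\,(\beta'\oplus\beta)\,S^{-1}
=\begin{pmatrix}\beta'&T\beta-\beta'T\\0&\beta\end{pmatrix}.
$$
By Theorem \ref{main}, $T$ is a morphism exactly when $T\beta=\beta'T$.
This means that $T\beta_n=\beta'_nT$ for all $n$.

On the other side, a representation of $U^*$ on $E$ consists of a
grading of $E$ and a graded representation of $U$. The latter takes its
values in $G_E$, because $\Hc_u$ vanishes in negative degrees and equals
$k$ in degree zero. As in Theorem \ref{universal}, it is given by an
arbitrary $\beta\in\fg_E$, with $e_{-n}$ acting by $\beta_n$. The
$e_{-n}$ generate $\cU$, so the intertwiners are the maps of degree zero
with $T\beta_n=\beta'_nT$ for all $n$. The $e_{-n}$ are primitive, so the
tensor product is given by $\beta\otimes1+1\otimes\beta'$. The two
categories thus have the same objects, morphisms and tensor products.
\end{proof}

\section{The constant of integration}\label{constant}

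The proof of the correspondence is complete. It remains to compare
Definition \ref{equising} with the wording of
\cite[Definition 4.1]{CM}.

\smallskip

Call a flat invariant connection $D(u^Y\g)$ {\em weakly equisingular} if
its restrictions to any two sections that agree at $0$ are gauge
equivalent under $G(O)$. A solution is determined only up to a constant
on the left. The condition therefore says that, for each
$\alpha\in1+zO$, there is a $c\in G(k)$ such that
\begin{equation}\label{weak}
\g^{-1}\,c\;\alpha^Y\g\in G(O).
\end{equation}
Equisingularity is the case $c=1$, and the two notions agree when $G$
is commutative. In \cite{CM} the constant is taken to be $1$ when
Proposition 3.2 is applied in the proof of Theorem 4.3. In general it
cannot be removed.

\begin{Pro}\label{example}
There is a weakly equisingular flat $W$-connection of rank three that
is not equivalent to any $\omega_\beta$. If all weakly equisingular
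connections are admitted as objects of $\Ec$, the resulting category is
not a Tannakian category with fiber functor $\Theta\mapsto E$.
\end{Pro}

\begin{proof}
Let $E$ have a basis $v_0,v_1,v_2$, with $v_i$ of degree $i$. Consider
the elementary matrices $P:v_0\mapsto v_1$, $X:v_1\mapsto v_2$ and
$Q:v_0\mapsto v_2$. The only nonzero product of two of them is $XP=Q$.
Take
$$
\g=1+\frac{P}{z}+\frac{Q}{z^2},\qquad
b=\g^{-1}Y\g=\frac{P}{z}+\frac{2Q}{z^2}.
$$
For $\alpha=1+sz+\cdots$ and $c=1-2sX$ one finds
$$
\g^{-1}\,c\;\alpha^Y\g
=1-2sX+\frac{\alpha-1}{z}\,P+\frac{\alpha^2-1-2sz\alpha}{z^2}\,Q .
$$
This is regular, so \eqref{weak} holds. However, $Q$ commutes with
$G_E$, so the coefficient of $z^{-2}$ in $b^h$ is $2Q$ for every
$h\in G_E(O)$. This proves the first assertion.

Let $\Theta$ be the object so obtained. The vector $v_1$ is horizontal,
so the inclusion of the line $kv_1$, with the trivial connection, is a
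morphism to $\Theta$. Suppose that the category is abelian and the
forgetful functor exact. The cokernel $T:\Theta\to\Theta'$ then has
$E'=E/kv_1$, and $TQ\neq0$. The group $G_{E'}$ is commutative, so the
vertical part of $\nabla'$ has at most a simple pole by Proposition
\ref{pole}.

The vertical part of $\nabla_2$ in \eqref{morphism} thus has leading
term $z^{-2}(0\oplus2Q)$. The space $E'\oplus E$ is concentrated in
degrees $0,1,2$, so this term commutes with $G_{E'\oplus E}$ and is
unchanged by $W$-equivalence. But the coefficient of $z^{-2}$ in the
vertical part of $\nabla_1$ has the off-diagonal entry $2TQ\neq0$.
Hence $T$ is not a morphism, a contradiction.
\end{proof}

\end{document}
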